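\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\O{{\mathcal O}}
\def\H{{\mathcal H}}
\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Testing modularity on modular curves}
\author{Claude}
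\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a formal Fourier series with the usual $\GL_n(\Z)$-symmetry is a Siegel modular form as soon as its restrictions to modular curves are elliptic modular forms of the expected weight and level. No convergence is assumed. Consequently the restriction technique of Poor and Yuen always determines the space of Siegel cusp forms, which answers their question. The same criterion holds for Hilbert modular forms over every totally real field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A modular form in several variables restricts to an elliptic modular form on each modular curve. This paper proves the converse for formal Fourier series, in the Siegel and Hilbert cases. We begin with the statements.

\subsection{Siegel modular forms}
Fix integers $n\geq 2$ and $k\geq 1$. Let $\H_n$ be the Siegel upper half space, put $\H=\H_1$, and write $e(z)=e^{2\pi iz}$.

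\begin{definition}
A \emph{formal Siegel series of weight $k$} is a formal sum $F=\sum_t a(t)q^t$ with complex coefficients, indexed by the half-integral positive semidefinite $n\times n$ matrices $t$, such that
\begin{equation}\label{eqn:sym}
a(u^\top tu)=\det(u)^k a(t)\qquad\text{for all } u\in\GL_n(\Z).
\end{equation}
It is \emph{cuspidal} if $a(t)=0$ whenever $\det t=0$. For a positive definite rational matrix $s$, the \emph{restriction} of $F$ to the curve $\tau\mapsto \tau s$ is the formal series
\[
F_s(\tau)=\sum_{j}\Big(\sum_{\tr(st)=j}a(t)\Big)e(j\tau).
\]
\end{definition}

The inner sums are finite. Suppose that $s$ and $\ell s^{-1}$ are integral, where $\ell$ is a positive integer. Then $\mm abcd\mapsto\mm{a}{bs}{cs^{-1}}{d}$ embeds $\Gamma_0(\ell)$ in $\Sp_{2n}(\Z)$. So if $F$ is the Fourier expansion of a modular form, then $F_s\in M_{nk}(\Gamma_0(\ell))$. Our main result is that these necessary conditions are sufficient.

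\begin{theorem}\label{thm:siegel}
Let $F$ be a formal Siegel series of weight $k$. Suppose that $F_s\in M_{nk}(\Gamma_0(\ell))$ for all positive definite $s$ and positive integers $\ell$ such that $s$ and $\ell s^{-1}$ are integral. Then $F$ is the Fourier expansion of an element of $M_k(\Sp_{2n}(\Z))$.
\end{theorem}

Any linear relation $\sum_{j\leq J}\beta_jc(j)=0$ satisfied by the Fourier coefficients $c(j)$ of all forms in $M_{nk}(\Gamma_0(\ell))$ gives a \emph{restriction relation}
\[
\sum_{j\leq J}\beta_j\sum_{\tr(st)=j}a(t)=0 .
\]
The restriction technique of Poor and Yuen \cite{PY02,PY07} bounds $\dim S_k(\Sp_{2n}(\Z))$ from above. One takes a finite set of coefficients that determines a cusp form, imposes finitely many restriction relations, and eliminates the other coefficients. Poor and Yuen asked whether the technique always succeeds \cite{PY07}; see also the conjectures in \cite{Poor}. It does.

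\begin{corollary}\label{cor:algorithm}
Let $\mathcal C$ be a finite set of positive definite indices. There is a finite system of restriction relations and relations \eqref{eqn:sym}, in the unknowns $a(t)$ with $t>0$, whose solution space has the same image in $\C^{\mathcal C}$ as $S_k(\Sp_{2n}(\Z))$. In particular, if $\mathcal C$ determines cusp forms of weight $k$, this image has dimension $\dim S_k(\Sp_{2n}(\Z))$.
\end{corollary}

Only the expansions of the $F_s$ at $\infty$ are used here. The further relations that come from the other cusps of $\Gamma_0(\ell)$ are therefore consequences of these. We do not bound the size of the system.

\subsection{Hilbert modular forms}
Let $K$ be a totally real field of degree $d\geq2$, with ring of integers $\O$ and inverse different $\O^\vee$. Embed $K$ in $\R^d$. Products, inverses and inequalities are taken coordinatewise. For $\mathbf k\in\Z^d$ write $z^{\mathbf k}=\prod z_i^{k_i}$. Given a formal series $F=\sum_{t\in\O^\vee,\,t\geq0}a(t)q^t$ and $s\in K$ with $s>0$, define $F_s$ by the same formula as before.

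\begin{definition}\label{def:V}
For positive integers $\kappa$ and $N$, let $V(\kappa,N)$ be the space of formal series $F$ such that $F_s\in M_\kappa(\Gamma_0(N\ell))$ for all $s>0$ in $\O$ and all positive integers $\ell$ with $\ell/s\in\O$.
\end{definition}

A Hilbert modular form of weight $\mathbf k$ for $\Gamma_0(N)\subseteq\SL_2(\O)$ lies in $V(\sum k_i,N)$, and for each unit $u$ it satisfies
\begin{equation}\label{eqn:units}
a(u^2t)=u^{\mathbf k}a(t).
\end{equation}

\begin{theorem}\label{thm:hilbert}
Let $\mathbf k\in\Z^d$ with $\kappa=\sum k_i>0$. Suppose that $F\in V(\kappa,N)$ satisfies \eqref{eqn:units} for all $u$ in a subgroup of finite index in $\O^\times$. Then $F$ is the Fourier expansion of a Hilbert modular form of weight $\mathbf k$ for $\Gamma_1(N)\subseteq \SL_2(\O)$.
\end{theorem}

For $N=1$ this characterizes the Hilbert modular forms for $\SL_2(\O)$.

\begin{remark}
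The symmetries \eqref{eqn:sym} and \eqref{eqn:units} cannot be omitted, because a modular curve only detects the total weight. For example, a sum of Hilbert modular forms of different weights $\mathbf k$ with the same $\sum k_i$ has modular restrictions. So does a coordinate of a Siegel modular form with values in an irreducible representation.
\end{remark}

\subsection{Related work}
Poor and Yuen introduced the restriction technique in \cite{PY02}. In \cite{PY07} they used it to compute spaces of cusp forms in degrees $4$, $5$ and $6$. They also characterized Siegel modular forms among formal series by their restrictions together with a boundedness condition. That is the closest earlier result, and Theorem \ref{thm:siegel} needs no such condition.

Convergence is known to be automatic for symmetric formal \emph{Fourier--Jacobi} series. See \cite{Aoki,IPY,BR,AIP} for Siegel and paramodular forms, \cite{Pollack} for many tube domains, and \cite{Raum} for Hermitian forms over CM fields. In those works the Fourier--Jacobi coefficients are assumed to be Jacobi forms. Here that has to be proved, and in the Hilbert case there is no Fourier--Jacobi expansion at all.

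We use several techniques from this literature. Bounding coefficients inductively by a quantitative Sturm bound is due to Pollack \cite{Pollack}. Proposition \ref{prop:growth} and the reduction to cuspidal series are adaptations of his arguments. Deducing algebraicity from a dimension estimate is as in Bruinier--Raum \cite{BR}. Specializing a formal series at torsion points also occurs in \cite{Raum}. Recovering an array from its sums along hyperplanes, one corner at a time, is familiar from discrete tomography; compare \cite{Katz}.

\subsection{Idea of the proof}
Take first the Hilbert case, and let $t_0$ be an index of size $X$. We choose $\sigma\in\O$ of size $X^{3/4}$ and restrict to the curve $s=\Nm(\sigma)/\sigma$. This curve has large level, but the coefficients of $F_s$ below its Sturm bound involve only indices much smaller than $X$. By induction we therefore control the sum of the $a(t)$ over the hyperplane $\tr(st)=\tr(st_0)$.

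We arrange that the lattice points on this hyperplane are far apart, and that the hyperplane is almost tangent at $t_0$ to a level set of a concave height function. All its other points then have noticeably smaller height, and we can solve for $a(t_0)$. This proves convergence.

Convergence alone does not give a transformation law, since each curve is only known to have symmetries of its own. We show that $\dim V(\kappa,N)=o(\kappa^{2d})$. Hence $F$ is algebraic over the Hilbert modular forms of all weights, and the units then force it to be modular.

For a Siegel series, we apply the Hilbert case to the field $\Q[s]$ to relate $F_s$ and $F_{s^{-1}}$. Together with convergence on products of two upper half planes, this shows that the Fourier--Jacobi coefficients of cogenus $n-1$ are Jacobi forms. A second induction finishes the proof.

\subsection{Outline}
Section \ref{sec:curves} constructs the modular curves that we need. Section \ref{sec:sturm} proves two Sturm bounds. Section \ref{sec:convergence} proves convergence and Theorem \ref{thm:hilbert}. Section \ref{sec:siegel} proves Theorem \ref{thm:siegel} and Corollary \ref{cor:algorithm}.

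\section{Good modular curves}\label{sec:curves}
Unless we say otherwise, $K$ may now be any finite product of totally real fields, of degree $d\geq2$ over $\Q$. Then $\O$ is its maximal order, $\O^\vee$ is the dual lattice for the trace form, and Definition \ref{def:V} is unchanged. We will need the case $K=\Q\times\Q$. The trace form is the Euclidean inner product on $\R^d$, and $|\cdot|$ denotes the Euclidean norm. Implied constants may depend on $K$, $N$ and $\epsilon$.

\begin{lemma}\label{lem:sieve}
Let $r,D$ be positive integers. For each prime $p\mid D$ let $\Omega_p$ be a proper subset of $\Z/p\Z$ with at most $r$ elements. Then there is a positive integer $x\ll_{r,\epsilon}D^\epsilon$ whose reduction lies in no $\Omega_p$.
\end{lemma}
\begin{proof}
Let $\nu$ be the number of primes dividing $D$. We have $1-\#\Omega_p/p\geq 1/(r+1)$. By inclusion and exclusion, at least $Y(r+1)^{-\nu}-(r+1)^\nu$ integers in $[1,Y]$ have the required property. Take $Y=(r+1)^{2\nu}+1$.
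\end{proof}

\begin{definition}
An element $\sigma>0$ of $\O$ is \emph{good} if the integers $\ell=\Nm(\sigma)$ and $\tr(\ell/\sigma)$ are coprime.
\end{definition}

Note that $s=\ell/\sigma$ lies in $\O$, and that $F_s\in M_\kappa(\Gamma_0(N\ell))$ for $F\in V(\kappa,N)$.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item If $\sigma$ is good and $v\in\O^\vee$ is nonzero with $\tr(v/\sigma)=0$, then $|v|\gg\min_i\sigma_i$.
\item Let $\epsilon>0$. For large $h$, every point of $[h/2,2h]^d$ is within $h^\epsilon$ of a good element.
\end{enumerate}
\end{lemma}
\begin{proof}
The homomorphism $\O^\vee\to\Z/\ell\Z$ given by $v\mapsto\tr(v\ell/\sigma)$ sends $1$ to a unit, so its kernel has index $\ell$. The kernel contains $\sigma\O^\vee$, which also has index $\ell$, so the two are equal. Thus $\tr(v/\sigma)=0$ implies $v\in\sigma\O^\vee$. This gives (1).

For (2), choose $\sigma_0\in1+d!\,\O$ with distinct coordinates, at bounded distance from the given point. The monic polynomial $P(x)=\Nm(\sigma_0+x)\in\Z[x]$ has discriminant $0<D\ll h^{d^2}$. Its roots modulo $p$ form a proper subset of $\Z/p\Z$. This is clear for $p>d$, and for $p\leq d$ we have $P(0)\equiv1$. Lemma \ref{lem:sieve} gives a positive integer $x\ll h^{\epsilon/2}$ with $P(x)$ coprime to $D$. A common prime factor of $P(x)$ and $P'(x)$ would divide $D$, so these are coprime. For $\sigma=\sigma_0+x$ they equal $\ell$ and $\tr(\ell/\sigma)$.
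\end{proof}

The next lemma turns periods along curves into periods on the whole domain.

\begin{lemma}\label{lem:period}
Let $\Psi$ be holomorphic on $\H^d$ and periodic under $m\O$, where $m\geq1$, and let $b\in\O$. Suppose that $\tau\mapsto\Psi(\tau\sigma)$ has period $1$ for each $\sigma>0$ in $b+m\O$. Then $\Psi(z+b)=\Psi(z)$.
\end{lemma}
\begin{proof}
For such a $\sigma$ we have $\Psi(\tau\sigma+b)=\Psi(\tau\sigma+\sigma)=\Psi(\tau\sigma)$. The rays $i\R_{>0}\sigma$ are dense in $i\R_{>0}^d$, and a holomorphic function that vanishes there is zero.
\end{proof}

We will check its hypothesis using the following fact: if $f\in M_\kappa(\Gamma_0(L))$, then $\tau^{-\kappa}f(-1/(L\tau))$ has period $1$.

\section{Sturm bounds}\label{sec:sturm}
We prove a quantitative bound for a single elliptic modular form, and then a vanishing bound for $V(\kappa,N)$.

\subsection{Elliptic modular forms}
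The following estimate involves only the cusp $\infty$ and loses only a power of the level.

\begin{proposition}\label{prop:sturm}
Fix $\kappa\geq1$ and $0<\epsilon<1$. If $L$ is large enough, then every $f=\sum c(j)e(j\tau)\in M_\kappa(\Gamma_0(L))$ satisfies
\[
|c(j)|\ll_{\kappa,\epsilon} L^2(1+j)^\kappa\max_{i\leq L^{1+\epsilon}}|c(i)|\qquad\text{for all }j.
\]
\end{proposition}
\begin{proof}
The function $g(\tau)=f(\tau/L)$ is modular for the group $\Gamma^0(L)$ of matrices with upper right entry divisible by $L$. Put
\[
S=\max_{\gamma\in\SL_2(\Z)}\ \sup_{\im\tau\geq\sqrt3/2}|(g|_\kappa\gamma)(\tau)|.
\]
Let $y=\im\tau\leq1$. Every automorphy factor at $\tau$ has absolute value at least $y$, so moving $\tau$ to the standard fundamental domain gives $|g(\tau)|\leq y^{-\kappa}S$. Integrating at height $y=L/(L+j)$, we get
\begin{equation}\label{eqn:trivial}
|c(j)|\leq e^{2\pi}(1+j)^\kappa S.
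\end{equation}

Each $g|_\kappa\gamma$ is periodic and holomorphic at $\infty$. By the maximum principle, $S=|(g|_\kappa\gamma)(\tau_0)|$ for some $\gamma$ and some $\tau_0$ with $\im\tau_0=\sqrt3/2$ and $|\tau_0|\leq1$. Let $(a,b)$ be the top row of $\gamma$. Lemma \ref{lem:sieve} gives a positive integer $x\ll L^{\epsilon/4}$ with $a+xb$ coprime to $L$. Then $\gamma\mm10x1\mm1m01\in\Gamma^0(L)$ for some $m\in\Z$. Hence
\[
S=|1-x\tau_0|^{-\kappa}|g(\tau_1)|,\qquad \tau_1=\frac{\tau_0}{1-x\tau_0}-m.
\]
Here $|1-x\tau_0|\geq\sqrt3/2$ and $\im\tau_1\gg L^{-\epsilon/2}$. So for some constant $c_0>0$,
\[
S\ll\sum_{j\geq0}|c(j)|\exp(-c_0j/L^{1+\epsilon/2}).
\]
By \eqref{eqn:trivial}, the terms with $j>L^{1+\epsilon}$ contribute $o(1)S$ as $L\to\infty$, uniformly in $f$. Thus $S\ll L^2\max_{i\leq L^{1+\epsilon}}|c(i)|$, and \eqref{eqn:trivial} completes the proof.
\end{proof}

\subsection{Formal series}
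In this subsection the implied constants are independent of $\kappa$. It will be essential that the exponent $\theta$ below is less than $2$.

\begin{proposition}\label{prop:vanishing}
Put $\theta=(8d+4)/(4d+3)$. Every nonzero $F\in V(\kappa,N)$ has a nonzero coefficient $a(t)$ with $\tr t\ll\kappa^\theta$. In particular, $\dim V(\kappa,N)\ll\kappa^{\theta d}$.
\end{proposition}
\begin{proof}
Let $X$ be the least trace of an index in the support of $F$. We show that for every $h$ larger than a constant, at least one of the following holds:
\begin{equation}\label{eqn:dichotomy}
X\ll\kappa h^{1+1/(4d)}\qquad\text{or}\qquad X\geq h^{2+1/d}.
\end{equation}
This suffices. For if $X$ is large and $h=2X^{d/(2d+1)}$, then the second inequality fails and the first gives $X\ll\kappa^\theta$.

For $y=(y_2,\dots,y_d)\in\R_{>0}^{d-1}$ define
\[
g(y)=\min_{a(t)\neq0}\,(t_1+t_2y_2+\dots+t_dy_d).
\]
This function is concave, and $0\leq g\leq4X$ on $(0,4]^{d-1}$. The negative of its distributional Laplacian is thus a positive measure $\mu$. Testing against a fixed cutoff function gives
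\begin{equation}\label{eqn:mass}
\mu([1/4,3]^{d-1})\ll X.
\end{equation}
Let $\Sigma$ be the set of good elements in $[h,2h]^d$. By Lemma \ref{lem:good}(2), $\#\Sigma\gg h^{d-\epsilon}$. For $\sigma\in\Sigma$ put $y_\sigma=(\sigma_1/\sigma_i)_{i\geq2}\in[1/2,2]^{d-1}$. Then $g(y_\sigma)$ is the minimum of $\sigma_1\tr(t/\sigma)$ on the support of $F$.

Suppose that for some $\sigma\in\Sigma$ this minimum is attained only once. With $\ell=\Nm(\sigma)$ and $s=\ell/\sigma$, the form $F_s$ is then nonzero, and it vanishes at $\infty$ to order at least $\ell X/(2h)$. The valence formula bounds this order by $\kappa[\SL_2(\Z):\Gamma_0(N\ell)]/12\ll\kappa\ell^{1+\epsilon}$. As $\ell\asymp h^d$, the first inequality in \eqref{eqn:dichotomy} follows.

Suppose instead that for every $\sigma\in\Sigma$ the minimum is attained at two indices $t\neq t'$. By Lemma \ref{lem:good}(1), $v=t-t'$ has length $\gg h$. So does $\bar v=(v_2,\dots,v_d)$, because $v_1=-\bar v\cdot y_\sigma$. For a unit vector $\xi$ and $0\leq r\leq1/4$ we have
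\[
g(y_\sigma+r\xi)+g(y_\sigma-r\xi)\leq2g(y_\sigma)-r|\bar v\cdot\xi|.
\]
Let $m(r)$ be the mean of $g$ on the sphere of radius $r$ about $y_\sigma$. It is concave in $r$, and $m(0)-m(r)\gg rh$. Hence $-m'(r)\gg h$ for almost all $r$. By Green's formula, $\mu(B(y_\sigma,r))$ is a constant multiple of $-r^{d-2}m'(r)$ for almost all $r$. Therefore
\begin{equation}\label{eqn:ball}
\mu(B(y_\sigma,\delta))\gg h\delta^{d-2},\qquad\text{where }\delta=h^{-d/(d-1)}.
\end{equation}

We now count the ordered pairs $(\sigma,\sigma')$ whose balls meet. Fix independent linear forms $l_1=\tr,l_2,\dots,l_d\colon\O\to\Z$. If the balls meet, then $\sigma'$ is within $O(\delta h)$ of the line $\R\sigma$, so
\[
l_1(\sigma)l_i(\sigma')-l_1(\sigma')l_i(\sigma)\ll\delta h^2\qquad(2\leq i\leq d).
\]
Fix the integers $l_1(\sigma),l_1(\sigma')\asymp h$, and let $b$ be their greatest common divisor. The left side is a multiple of $b$, and each of its values arises from $O(b)$ pairs $(l_i(\sigma),l_i(\sigma'))$. So there are $O(\delta h^2+b)$ such pairs for each $i$. Since $(\delta h^2)^{d-1}=h^{d-2}$, the number of pairs $(\sigma,\sigma')$ is
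\[
\ll\sum_{b\ll h}(h/b)^2(\delta h^2+b)^{d-1}\ll h^d\log h .
\]
By Tur\'an's theorem, we can select $\gg(\#\Sigma)^2/(h^d\log h)\gg h^{d-3\epsilon}$ pairwise disjoint balls. Now \eqref{eqn:mass} and \eqref{eqn:ball} give
\[
X\gg h^{d+1-3\epsilon}\delta^{d-2}=h^{2+1/(d-1)-3\epsilon}.
\]
For small $\epsilon$ and large $h$, this implies the second inequality in \eqref{eqn:dichotomy}.
\end{proof}

\section{Automatic convergence and Hilbert modular forms}\label{sec:convergence}
We first prove convergence, for which no symmetry is needed.

\begin{theorem}\label{thm:convergence}
If $F\in V(\kappa,N)$, then there is $C>0$ such that $|a(t)|\leq\exp(C|t|^{1/2}\log|t|)$ for large $|t|$. In particular, $F(z)=\sum a(t)e(\tr(tz))$ converges absolutely and locally uniformly on $\H^d$.
\end{theorem}
\begin{proof}
Constants in this proof may depend on $\kappa$. For $t\geq0$ define the height $Q(t)=2\tr t-|t|$, so that $Q(t)\asymp|t|$. Put
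\[
B(X)=\max\{|a(t)|:Q(t)\leq X\}.
\]
We claim that there are $C_1,c_1>0$ such that, whenever $X=Q(t_0)$ is large,
\begin{equation}\label{eqn:step}
|a(t_0)|\leq X^{C_1}B(X-c_1\sqrt X).
\end{equation}
Granting this, the same bound holds for $B(X)$ for all large $X$, since the right side is nondecreasing. Replacing $X$ by $X-c_1\sqrt X$ lowers $\sqrt X$ by at least $c_1/2$. So we reach a bounded range after $O(\sqrt X)$ steps, and the theorem follows.

To prove \eqref{eqn:step}, let $\xi=t_0/|t_0|$. The gradient of $Q$ at $t_0$ is $y=(2,\dots,2)-\xi\in[1,2]^d$. Put $h=X^{3/4}$. By Lemma \ref{lem:good}(2), there is a good $\sigma$ within $h^{1/3}$ of $h/y$. Then $y'=h/\sigma$ satisfies $|y-y'|\ll h^{-2/3}=X^{-1/2}$. Set $\ell=\Nm(\sigma)\asymp h^d$ and $s=\ell/\sigma=(\ell/h)y'$. Write $F_s=\sum c(j)e(j\tau)$ and $j_0=\tr(st_0)$. We have
\begin{equation}\label{eqn:solve}
a(t_0)=c(j_0)-\sum_{t\neq t_0,\ \tr(st)=j_0}a(t).
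\end{equation}

Apply Proposition \ref{prop:sturm} with $L=N\ell$ and $\epsilon=1/(4d)$. If $\tr(st)\leq L^{1+\epsilon}$, then $|t|\ll h^{5/4}=X^{15/16}$. For large $X$ there are $O(X^d)$ such indices, all of height at most $X/2$. As $L$ and $j_0$ are bounded by powers of $X$, we obtain $|c(j_0)|\leq X^{O(1)}B(X/2)$.

Now let $t$ occur in the sum in \eqref{eqn:solve}. Then $|t|\ll X$, so there are $O(X^d)$ such $t$. The vector $v=t-t_0$ is orthogonal to $y'$, and $|v|\gg h$ by Lemma \ref{lem:good}(1). Let $v^\perp$ be its component orthogonal to $\xi$, which is also that of $t$. From $y'\cdot v=0$, $|y'|\ll1$ and $y'\cdot\xi\geq1/2$ we get $|v^\perp|\gg|v|$. Hence
\[
|t|-\xi\cdot t=\frac{|v^\perp|^2}{|t|+\xi\cdot t}\gg\frac{|v|^2}{X}.
\]
Since $Q(t)=y\cdot t-(|t|-\xi\cdot t)$ and $X=y\cdot t_0$, there are constants $C_2,c_2>0$ with
\[
Q(t)-X=(y-y')\cdot v-(|t|-\xi\cdot t)\leq C_2\frac{|v|}{\sqrt X}-c_2\frac{|v|^2}{X}.
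\]
But $|v|/\sqrt X\gg X^{1/4}$, so the right side is at most $-c_1\sqrt X$ for some $c_1>0$. This proves \eqref{eqn:step}.
\end{proof}

For the rest of this section $K$ is a field.

\begin{proposition}\label{prop:finiteindex}
Let $F$ satisfy the hypotheses of Theorem \ref{thm:hilbert}. Then the holomorphic function $F$ is invariant in weight $\mathbf k$ under a subgroup of finite index in $\SL_2(\O)$. In particular, $z^{-\mathbf k}F(-1/z)$ is periodic under $m\O$ for some $m\geq1$.
\end{proposition}
\begin{proof}
By \cite{BB}, there are algebraically independent modular forms $f_0,\dots,f_d$ for $\SL_2(\O)$ of a common parallel weight $w>0$. For $1\leq i\leq d-1$ put
\[
R_i=f_0\frac{\partial f_1}{\partial z_i}-f_1\frac{\partial f_0}{\partial z_i}.
\]
This is a modular form of weight $2w+2$ at the $i$th place and $2w$ at the others.

We check that $R_i\neq0$. Order the indices by a positive linear form that is injective on $\O^\vee$. Subtracting a multiple of $f_0$ from $f_1$ does not change $R_i$, so we may assume that their leading indices $t$ and $t'$ differ. The coefficient of $q^{t+t'}$ in $R_i$ is then a nonzero multiple of $t_i-t_i'$. This is nonzero because $K$ is a field.

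The weight of a monomial in the $f_j$ and $R_i$ determines the exponents of the $R_i$. So the monomials of any one weight are linearly independent.

Assign to $F$ the weight $\mathbf k$. Choose positive powers of the $2d+1$ series $F,f_j,R_i$ that all have the same total weight $\Lambda$. There are $\binom{r+2d}{2d}$ monomials of degree $r$ in these powers, and they lie in $V(r\Lambda,N)$. By Proposition \ref{prop:vanishing}, they are linearly dependent for large $r$.

A monomial of weight $\mathbf w$ satisfies \eqref{eqn:units} with character $u^{\mathbf w}$, for $u$ in the given subgroup of $\O^\times$. By Dirichlet's unit theorem, distinct weights with the same sum give distinct characters of this subgroup. Hence there is already a dependence among the monomials of a single weight $\mathbf w$. It has the form
\[
\sum_j g_jF^j=0,\qquad g_j\in M_{\mathbf w-j\mathbf k}(\SL_2(\O)),
\]
with the $g_j$ not all zero. For every $\gamma\in\SL_2(\O)$, the function $F|_{\mathbf k}\gamma$ satisfies the same equation. The holomorphic functions on $\H^d$ form an integral domain, so the orbit of $F$ is finite.
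\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
The function $\Psi(z)=z^{-\mathbf k}F(-1/z)$ is periodic under $m\O$, and we may assume $N\mid m$. Let $\sigma>0$ lie in $N\O$, and put $\ell=\Nm(\sigma/N)$ and $s=N\ell/\sigma\in\O$. Then
\[
\Psi(\tau\sigma)=\sigma^{-\mathbf k}\tau^{-\kappa}F_s\big(-1/(N\ell\tau)\big)
\]
has period $1$. By Lemma \ref{lem:period}, $\Psi$ is periodic under $N\O$. Thus $F$ is invariant under $\mm1b01$ and $\mm10{Nb}1$ for all $b\in\O$. For a totally real field other than $\Q$, these matrices generate $\Gamma_1(N)$, by Vaserstein's theorem \cite{Vas,Liehl}. Holomorphy at the cusps follows from the Koecher principle.
\end{proof}

\section{Siegel modular forms}\label{sec:siegel}
Throughout this section $F$ satisfies the hypotheses of Theorem \ref{thm:siegel}. Each $F_s$, for $s$ rational, is then a holomorphic function on $\H$. We write $M[x]=x^\top Mx$.

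\subsection{The inversion formula}
The hypotheses say nothing directly about how different restrictions are related. The Hilbert case supplies a relation.

\begin{proposition}\label{prop:inversion}
Let $s$ be a positive definite rational matrix with irreducible characteristic polynomial. Then
\[
F_{s^{-1}}(-1/\tau)=\det(\tau s)^kF_s(\tau).
\]
\end{proposition}
\begin{proof}
The algebra $K=\Q[s]$ is a totally real field of degree $n$ consisting of symmetric matrices. Its norm is the determinant, and its totally positive elements are its positive definite ones. Choose $c\geq1$ such that $c\O$ consists of integral matrices. For an index $t$, define $\nu(t)\in\O^\vee$ by $\tr_{K/\Q}(\nu(t)x)=c\tr(tx)$ for $x\in K$. Then $\nu(t)\geq0$, and $\nu$ has finite fibers. Put $G=\sum_ta(t)q^{\nu(t)}$.

We have $G_x=F_{cx}$. If $x$ and $\ell/x$ lie in $\O$, then $cx$ and $c^2\ell(cx)^{-1}$ are integral. So $G\in V(nk,c^2)$. The units $u$ of the order $\Z+c\O$ have finite index in $\O^\times$. They lie in $\GL_n(\Z)$ and satisfy $\nu(utu)=u^2\nu(t)$. By \eqref{eqn:sym}, $G$ satisfies \eqref{eqn:units} for these units, with $\mathbf k=(k,\dots,k)$.

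By Theorem \ref{thm:convergence}, $\Phi(z)=G(z/c)$ is holomorphic on $\H^n$. It satisfies $\Phi(\tau x)=F_x(\tau)$ for $x>0$ in $K$, and $\Phi(z+1)=\Phi(z)$ because $\tr t\in\Z$. By Proposition \ref{prop:finiteindex}, $\Psi(z)=z^{-\mathbf k}\Phi(-1/z)$ is periodic under $m\O$ for some multiple $m$ of $c$.

Any $\sigma>0$ in $1+m\O$ is an integral matrix. With $\ell=\det\sigma$, the function
\[
\Psi(\tau\sigma)=\ell^{-k}\tau^{-nk}F_{\ell\sigma^{-1}}\big(-1/(\ell\tau)\big)
\]
therefore has period $1$. Lemma \ref{lem:period} gives $\Psi(z+1)=\Psi(z)$. So $\Phi$ is invariant in weight $\mathbf k$ under $\mm1101$ and $\mm1011$, and hence under $\SL_2(\Z)$. In particular $\Phi(-1/z)=z^{\mathbf k}\Phi(z)$. Take $z=\tau s$.
\end{proof}

\subsection{Fourier--Jacobi coefficients}
Suppose that $F$ is cuspidal. Write the indices as
\[
t=\begin{pmatrix}m&r^\top/2\\ r/2&M\end{pmatrix},\qquad m\in\Z,\quad r\in\Z^{n-1}.
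\]
Fix a positive definite $M$, and put $D=\det(2M)$. By \eqref{eqn:sym}, $a(t)$ depends only on the class $\mu$ of $r$ in $\Z^{n-1}/2M\Z^{n-1}$ and on
\[
\Delta=\frac{\det t}{\det M}=m-\tfrac14M^{-1}[r]\in\frac1{2D}\Z_{>0}.
\]
Call this value $c_\mu(\Delta)$, and set $c_\mu(\Delta)=0$ if there is no such $t$. The Fourier--Jacobi coefficient $\phi_M=\sum_{m,r}a(t)e(m\tau+r\cdot z)$ has the formal theta decomposition $\phi_M=\sum_\mu f_\mu(\tau)\vartheta_\mu(\tau,z)$, where
\[
f_\mu=\sum_\Delta c_\mu(\Delta)e(\Delta\tau),\qquad \vartheta_\mu=\sum_{r\in\mu}e\big(\tfrac14M^{-1}[r]\tau+r\cdot z\big).
\]

\begin{proposition}\label{prop:jacobi}
The series $f_\mu$ converge on $\H$, and $\phi_M$ is a Jacobi cusp form of weight $k$ and index $M$ for $\SL_2(\Z)$.
\end{proposition}
\begin{proof}
For nonzero $\lambda\in\Q^{n-1}$ put $x=\binom1\lambda$, and consider the formal series
\begin{equation}\label{eqn:psi}
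\psi_\lambda(\tau)=\sum_{m,r}a(t)e(t[x]\tau)=\sum_\mu f_\mu(\tau)\,e(M[\lambda]\tau)\vartheta_\mu(\tau,\tau\lambda).
\end{equation}
We first show that it converges on $\H$ and that
\begin{equation}\label{eqn:lower}
\psi_\lambda\big(\tau/(\tau+1)\big)=(\tau+1)^k\psi_\lambda(\tau).
\end{equation}

Choose a rational symmetric matrix $s_0$ of size $n-1$, with eigenvalues in $(1,2)$, such that
\begin{enumerate}
\item $\tr(s_0M')\neq\tr(s_0M)$ for all half-integral $M'\geq0$ other than $M$;
\item $\lambda$ is a cyclic vector for $s_0$.
\end{enumerate}
In (1), only the finitely many $M'$ with $\tr M'\leq2\tr M$ matter. So both conditions hold off a proper algebraic subset, and $s_0$ exists.

Put $A=xx^\top$, $B=\diag(0,s_0)$ and $g=\mm10\lambda{1_{n-1}}$. Then $\tau A+\omega B=g\diag(\tau,\omega s_0)g^\top$. It follows that
\[
(\tau A+\omega B)^{-1}=\tau^{-1}A'+\omega^{-1}B',\qquad A'=\diag(1,0,\dots,0),
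\]
where $B'\geq0$ is rational. Choose $c\geq1$ so that $cA,cB,cA',cB'$ are integral, and take $K=\Q\times\Q$. The series $\sum_ta(t)q^{(c\tr(At),\,c\tr(Bt))}$ has restriction $F_{c(\alpha A+\beta B)}$ at $(\alpha,\beta)$, so it lies in $V(nk,c^2)$. The same holds for $A',B'$. By Theorem \ref{thm:convergence}, after collecting terms with equal exponents,
\[
G(\tau,\omega)=\sum_ta(t)e\big(\tr(t(\tau A+\omega B))\big),\qquad G'(\tau,\omega)=\sum_ta(t)e\big(\tr(t(\tau A'+\omega B'))\big)
\]
converge on $\H^2$. By (1), $\psi_\lambda$ is the coefficient of $e(\tr(s_0M)\omega)$ in $G$, so it converges.

Since $A$ has rank one, $\det(T-\alpha A-B)=P_0(T)-\alpha P_1(T)$, where $P_0=\det(T-B)$ and $P_1/P_0=x^\top(T-B)^{-1}x$. By (2), $x$ is a cyclic vector for the symmetric matrix $B$. So $P_1/P_0$ has $n$ distinct poles, and $P_0,P_1$ are coprime. Thus $P_0-\alpha P_1$ is irreducible in $\Q[\alpha,T]$. By Hilbert's irreducibility theorem \cite[Chapter 9]{Lang}, it remains irreducible for a set of rational $\alpha$ that is dense in $\R$.

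For the positive $\alpha$ in this set, Proposition \ref{prop:inversion} applies to $\alpha A+B$. It says that
\[
G'(-1/\tau,-1/\omega)=\det(s_0)^k\tau^k\omega^{(n-1)k}G(\tau,\omega)
\]
when $\tau=\alpha\omega$. By the identity theorem this holds on all of $\H^2$. As $\tr(A't)\in\Z$, the left side is unchanged by $\tau\mapsto\tau/(\tau+1)$. Taking Fourier coefficients in $\omega$ gives \eqref{eqn:lower}.

Next fix $\tau_0\in\H$. The $D$ entire functions $\vartheta_\mu(\tau_0,\cdot)$ are linearly independent, and an entire function that vanishes at $\tau_0\lambda$ for all nonzero rational $\lambda$ is zero. So there are $\lambda_1,\dots,\lambda_D$ with $\det(\vartheta_\mu(\tau_0,\tau_0\lambda_i))\neq0$. Cramer's rule and \eqref{eqn:psi} express $f_\mu$ as a quotient of two Fourier series that converge on $\H$, with denominator nonzero at $\tau_0$. Hence $f_\mu$ converges for large $\im\tau$, and its meromorphic continuation to $\H$ is holomorphic at $\tau_0$. As $\tau_0$ was arbitrary, $f_\mu$ converges on $\H$.

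So $\phi_M$ is holomorphic on $\H\times\C^{n-1}$, and it has period $1$ in $\tau$. Equation \eqref{eqn:lower} says that
\[
\phi_M\Big(\frac{\tau}{\tau+1},\frac z{\tau+1}\Big)=(\tau+1)^k\,e\Big(\frac{M[z]}{\tau+1}\Big)\phi_M(\tau,z)
\]
for $z=\tau\lambda$, and hence for all $z$. These two transformations generate $\SL_2(\Z)$. The elliptic transformation law and the cusp condition follow from the theta decomposition.
\end{proof}

\subsection{Growth of the coefficients}
The remaining step is the convergence of a symmetric formal Fourier--Jacobi series of cogenus $n-1$, which is covered by \cite{BR}. We include a short proof by the method of \cite{Pollack}.

\begin{proposition}\label{prop:growth}
If $F$ is cuspidal, then $|a(t)|\ll(\det t)^C$ for some $C$.
\end{proposition}
\begin{proof}
Put $\rho=k-(n-1)/2$. The theta functions $\vartheta_\mu$ transform in weight $(n-1)/2$ by unitary matrices \cite{EZ,Ziegler}. By Proposition \ref{prop:jacobi}, the function $y^{\rho/2}(\sum_\mu|f_\mu(\tau)|^2)^{1/2}$, with $y=\im\tau$, is therefore invariant under $\SL_2(\Z)$. Its supremum $S$ is finite and may be taken over $y\geq\sqrt3/2$. Integrating at height $1/\Delta$ gives
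\[
|c_\mu(\Delta)|\leq e^{2\pi}\Delta^{\rho/2}S.
\]
For $y\geq\sqrt3/2$ and $\Delta\geq1/(2D)$ we have $y^{\rho/2}e^{-2\pi\Delta y}\ll D^{|\rho|}e^{-2\Delta}$, with a constant independent of $M$. Hence for $R\geq1$,
\[
S\ll D^{|\rho|}\sum_{\mu,\Delta}|c_\mu(\Delta)|e^{-2\Delta}\ll D^{|\rho|+2}\Big(\max_{\mu,\,\Delta\leq R}|c_\mu(\Delta)|+e^{-R}S\Big).
\]
Take $R$ to be a large constant multiple of $\log(2D)$, so that the last term can be absorbed. We find
\begin{equation}\label{eqn:jacobisturm}
|c_\mu(\Delta)|\ll\Delta^{\rho/2}D^{|\rho|+2}\max_{\mu',\,\Delta'\leq R}|c_{\mu'}(\Delta')|.
\end{equation}

Let $B(X)=\max\{|a(t)|:\det t\leq X\}$. This is finite, because only finitely many $\GL_n(\Z)$-classes of positive definite indices have bounded determinant. Suppose that $0<\det t\leq X$. By Hermite's inequality, we can change $t$ within its class so that $(t^{-1})_{11}\ll(\det t)^{-1/n}$. Then $\det M=(t^{-1})_{11}\det t\ll X^{1-1/n}$.

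The coefficients on the right of \eqref{eqn:jacobisturm} now belong to indices of determinant at most $R\det M\ll X^{1-1/n}\log X$. So $B(X)\leq X^{C_1}B(X^{1-1/(2n)})$ for some $C_1$ and all large $X$. Iterating gives $B(X)\ll X^{2nC_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
Suppose first that $F$ is cuspidal. By Proposition \ref{prop:growth}, it converges to a holomorphic function on $\H_n$. This function is invariant in weight $k$ under the integral translations and under $\GL_n(\Z)$. By Proposition \ref{prop:jacobi}, it is also invariant under the copy of $\SL_2(\Z)$ attached to the first coordinate. These subgroups generate $\Sp_{2n}(\Z)$, so $F\in S_k(\Sp_{2n}(\Z))$.

For general $F$ we multiply by cusp forms, as in \cite{Pollack}. If $f$ is a nonzero Siegel cusp form, then the formal product $fF$ is cuspidal and satisfies the hypotheses of the theorem in higher weight. So it is a cusp form. Since $f'\cdot(fF)=f\cdot(f'F)$, the meromorphic function $\Phi=(fF)/f$ does not depend on $f$. The cusp forms have no common zero on $\H_n$ \cite{BB}, so $\Phi$ is holomorphic. By the Koecher principle, $\Phi\in M_k(\Sp_{2n}(\Z))$. Finally $f\Phi=fF$ in the ring of formal series, which is an integral domain. Thus $F$ is the Fourier expansion of $\Phi$.
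\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algorithm}]
Let $E$ be the vector space with basis the positive definite indices, so that $E^*$ is the space of all families $(a(t))_{t>0}$. Let $E_0\subseteq E$ be spanned by the restriction relations and the relations \eqref{eqn:sym}. A power series that satisfies every finite linear relation valid on the finite-dimensional space $M_{nk}(\Gamma_0(\ell))$ belongs to that space. So by Theorem \ref{thm:siegel}, the annihilator of $E_0$ in $E^*$ is $S_k(\Sp_{2n}(\Z))$.

It follows that $E_0$ is the annihilator of $S_k(\Sp_{2n}(\Z))$ in $E$. In particular, $E_0$ contains a basis for the linear relations that cusp forms satisfy among the coefficients indexed by $\mathcal C$. This basis is finite, and each of its elements is a finite combination of the generators of $E_0$. The generators that occur form the required system.
\end{proof}

\end{document}
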